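\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Binary lattice-gases with soft exclusion: Exact region of Gibbs uniqueness on Bethe lattices of any coordination number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a lattice-gas of $A$ and $B$ particles with equal activities, a soft repulsion between dissimilar neighbours and an interaction $J$ of either sign between similar ones. For the Bethe lattice with any coordination number $q\geq3$, and for all values of the parameters, we determine exactly when the Gibbs measure is unique. Arbitrary boundary conditions are allowed, and the critical surfaces are included. The main case is $J<0$, where the usual monotonicity is lost. Here we prove that the Gibbs measure is unique if and only if the disordered solution has no linearly unstable mode. As consequences, we obtain the uniqueness region of the three-state Potts antiferromagnet with a field on one colour, and we show that the re-entrant disordered phase found for $q=3$ can disappear for every $q\geq4$. We also prove a conjecture of Kissel, K\"ulske and Rozikov on the soft-core Widom--Rowlinson model. For the Husimi lattice we show that three-sublattice order can occur if and only if at least three triangles meet at a site.
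\end{abstract}

\section{Introduction}

Tree-like lattices are among the few settings in which the ordering of mutually repelling particles can be described by closed formulae \cite{runnels,wheeler,baxter}. One usually assumes that all sites of a given generation are equivalent and identifies the phases with fixed points and cycles of a low-dimensional recursion. An instability of the disordered fixed point then signals an ordered phase. Stability proves much less: it excludes neither distant attractors nor ordered states induced by boundary conditions that vary from site to site. To exclude all of these is to prove that the Gibbs measure is unique.

Shapoval, Dudka, B\'enichou and Oshanin \cite{SDBO} applied the recursion method to a binary gas with annealed catalytic bonds. For the Bethe lattice with $q=3$ they found a disordered phase, a phase with a broken $A$--$B$ symmetry (PBS) and two phases with an alternating order. In the first of these (PAO I) both species prefer the same sub-lattice, and in the second (PAO II) they prefer different ones. The behaviour for $q>3$ was stated to be qualitatively similar. For the Husimi lattice with $t=2$ triangles per site, the absence of sub-lattice order was inferred numerically, and the case $t\geq3$ was left open. The model is a version of the Blume--Emery--Griffiths model \cite{BEG}, whose homogeneous recursions and critical lines for general $q$ were studied in Refs.~\cite{osorio,AAI,AA}.

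Exact uniqueness regions are known in some special cases. For two-state systems, such as the hard-core gas, the extremal boundary conditions are homogeneous and the problem is one-dimensional \cite{kelly,georgii}. At $J=0$ the present model is the soft-core Widom--Rowlinson model, which is also monotone. Kissel, K\"ulske and Rozikov \cite{KKR} counted its homogeneous solutions for $q=3,4$ and conjectured the answer for $q\geq5$. Without monotonicity the problem is much harder, as the Potts antiferromagnet in zero field shows. Its threshold was established for three colours by Galanis, Goldberg and Yang \cite{GGY}, with computer assistance, in further cases in Refs.~\cite{dBBR,BdBBR}, and in general only recently by Wu, Xu and Yang \cite{WXY}. These proofs use the permutation symmetry of the colours. The three-colour case is a single curve in the three-dimensional parameter space of the binary gas.

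Here we determine the uniqueness region in the whole of this parameter space, for every $q$. The local instability lines are of the kind computed in Refs.~\cite{SDBO,osorio,AAI,AA}. The main new result is that for $J\leq0$ nothing else can destroy the disordered phase. From Refs.~\cite{dBBR,BdBBR,WXY} we take the idea that the recursion is an average in logarithmic coordinates, so that inhomogeneous boundary conditions can be controlled by convex sets. The sets we use are different: they are wedges with a common apex. They remove the imbalance between the species without requiring any contraction of the total density, after which only a two-state problem remains.

Section~\ref{model} defines the model. Section~\ref{bethe} gives the results for the Bethe lattice and section~\ref{husimi} treats the Husimi lattice. We conclude in section~\ref{conc}. The proofs for the Bethe lattice are given in the Appendices.

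\section{Model}\label{model}

Each site is vacant, with weight $1$, or carries an $A$ or a $B$ particle, with weight $z=e^{\beta\mu}>0$. A bond has weight $e^{\beta J}$ if it joins similar particles, $1-p$ if it joins dissimilar ones, and $1$ if one of its ends is vacant. Here $p$ is the concentration of catalytic bonds \cite{SDBO}. We allow $0\leq p\leq1$ and $-\infty\leq J<\infty$, so hard constraints are included. A Gibbs measure is a probability measure on the allowed configurations of the infinite lattice whose conditional distributions in finite regions are given by these weights \cite{georgii}.

By the Bethe lattice we mean the infinite tree in which each site has $q$ neighbours. Exchanging the labels $A$ and $B$ on one of its two sub-lattices exchanges the weights $e^{\beta J}$ and $1-p$. This is a bijection between Gibbs measures, and it maps the PAO II onto the PBS. On the Bethe lattice we may therefore give similar pairs the weight $a$ and dissimilar pairs the weight $b$, where
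\begin{equation}
a=\max(e^{\beta J},1-p),\qquad b=\min(e^{\beta J},1-p).
\end{equation}
Thus $0\leq b\leq a\leq1$ for $J\leq0$, and $0\leq b\leq1\leq a$ for $J\geq0$. We also write
\begin{equation}
d=q-1\geq2,\qquad \gamma=\frac{a+b}{2},\qquad \delta=\frac{a-b}{2}.
\end{equation}

\section{The Bethe lattice}\label{bethe}

Fix an arbitrary configuration on the boundary of a finite tree. Let $1:X:Y$ be the odds that the root of a branch, detached from its parent, is vacant, occupied by an $A$, or occupied by a $B$. Summing over the states of its $d$ children gives
\begin{equation}\label{rec}
X=z\prod_{j=1}^d x(X_j,Y_j),\qquad Y=z\prod_{j=1}^d y(X_j,Y_j),
\end{equation}
where
\begin{equation}
x(X,Y)=\frac{1+aX+bY}{1+X+Y},\qquad y(X,Y)=\frac{1+bX+aY}{1+X+Y}.
\end{equation}
The recursion of Ref.~\cite{SDBO} is the homogeneous case, in which the $d$ pairs $(X_j,Y_j)$ coincide. We make no such assumption. Both theorems below involve the activity
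\begin{equation}\label{zc}
z_c=\frac{1}{2(d\delta-\gamma)}\left(1+\frac{1-\gamma}{d\delta}\right)^{d}\quad\text{if } d\delta>\gamma,
\qquad z_c=\infty\quad\text{otherwise}.
\end{equation}

\subsection{Repulsion between similar species}

Let $J\leq0$. The homogeneous recursion has exactly one symmetric fixed point $X=Y=\omega/2$, because the equation for it,
\begin{equation}\label{omega}
z=\frac{\omega}{2}\left(\frac{1+\omega}{1+\gamma\omega}\right)^{d},
\end{equation}
has a right-hand side that increases from $0$ to $\infty$. At this point, small perturbations of $X-Y$ and of $X+Y$ are multiplied in one step by $d\lambda_o$ and $-d\lambda_e$, respectively, where
\begin{equation}
\lambda_o=\frac{\delta\omega}{1+\gamma\omega},\qquad
\lambda_e=\frac{(1-\gamma)\omega}{(1+\omega)(1+\gamma\omega)}.
\end{equation}

\begin{theorem}\label{T1}
Let $q\geq3$, $-\infty\leq J\leq0$, $0\leq p\leq1$ and $z>0$. The Gibbs measure on the Bethe lattice is unique if and only if
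\begin{equation}\label{stab}
d\lambda_o\leq1\qquad\text{and}\qquad d\lambda_e\leq1 .
\end{equation}
\end{theorem}

The criterion is explicit in the activity. One has $d\lambda_o>1$ exactly when $d\delta>\gamma$ and $\omega>\omega_c=1/(d\delta-\gamma)$, that is, when $z>z_c$. One has $d\lambda_e>1$ exactly when $\gamma<(1-2/q)^2$ and $\omega$ lies between the roots $\omega_-<\omega_+$ of
\begin{equation}\label{quad}
(1+\omega)(1+\gamma\omega)=d(1-\gamma)\omega ,
\end{equation}
with $\omega_+=\infty$ for $\gamma=0$. Let $z_\pm$ be the corresponding activities \eqref{omega}. Then there are several Gibbs measures precisely for
\begin{equation}\label{region}
z\in(z_-,z_+)\cup(z_c,\infty),
\end{equation}
where the first interval is empty if $\gamma\geq(1-2/q)^2$. For $q=3$ these intervals are the PAO I and the PBS or PAO II of Ref.~\cite{SDBO}.

On the surface $e^{\beta J}=(1-p)^2$, $0<p<1$, a transfer of weights from bonds to sites turns the gas into the three-state Potts antiferromagnet. Equal colours then have the bond weight $1-p$, and the colour ``vacant'' has the relative activity $(1-p)^{-q}/z$. Theorem~\ref{T1} thus gives the uniqueness region of that model for a field of any strength and sign on one colour. In zero field, $\omega=2/(1-p)$ and $\lambda_o=\lambda_e=p/(3-p)$, so \eqref{stab} reduces to the threshold $p\leq3/q$ of Refs.~\cite{GGY,WXY}.

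The proof uses the coordinates
\begin{equation}\label{coord}
\sigma=\frac12\ln\frac XY,\qquad w=\ln\frac{2\sqrt{XY}}{\omega},
\end{equation}
and the wedges $|\sigma|\leq\varepsilon(\ell-w)$, with $\ell=(1+\gamma\omega)(1+d\lambda_e)$. We show that, far from the boundary, the recursion \eqref{rec} strictly reduces the opening $\varepsilon$. This remains true when both inequalities in \eqref{stab} are equalities.

\subsection{Attraction between similar species}

Let $I$ be the set of $s>0$ for which $a\sinh(d-1)s>b\sinh(d+1)s$. It is an interval starting at $0$ if $d\delta>\gamma$, and it is empty otherwise. For $s\in I$ define
\begin{equation}\label{Z}
Z(s)=\frac{\sinh s}{a\sinh(d-1)s-b\sinh(d+1)s}
\left[\frac{(a-1)\sinh(d-1)s+(1-b)\sinh(d+1)s}{(a-b)\sinh ds}\right]^d .
\end{equation}

\begin{theorem}\label{T2}
Let $q\geq3$ and $0\leq p\leq1$.

(i) For $J\geq0$ there are several Gibbs measures if and only if $z=Z(s)$ for some $s\in I$. If $I$ is not empty, these activities form a half-line with end point $z_u=\inf_I Z\leq z_c$.

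(ii) For either sign of $J$, suppose that $e^{\beta J}\leq1+pq/(q-2)^2$. Then $Z$ is strictly increasing. The homogeneous recursion has no fixed point with $X\neq Y$ for $z\leq z_c$, and exactly two for $z>z_c$.
\end{theorem}

At $J=0$ the symmetric fixed point is unique. For $p>2/q$ there is therefore exactly one fixed point up to and including
\begin{equation}
z_c=\frac{1}{pq-2}\left(\frac{q}{q-1}\right)^{q-1},
\end{equation}
and there are exactly three above it. For $p\leq2/q$ there is always exactly one. Fixed points correspond to translation-invariant splitting Gibbs measures, so this proves Conjecture~1 of Ref.~\cite{KKR}, whose parameters are $k=q-1$, $\theta=1-p$ and $\lambda=z$.

For $q=3$ the infimum is elementary. The variable $\eta=4\sinh s\cosh^2s/(a\sinh s-b\sinh3s)$ increases on $I$ from $2/(2\delta-\gamma)$ to $\infty$, and $Z=(\delta\eta+\gamma-1)^2/(4\delta^2\gamma^2\eta)$. Hence, for $2\delta>\gamma$,
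\begin{equation}
z_u=\frac{\gamma-1}{\delta\gamma^2}\quad\text{if }(\gamma-1)(2\delta-\gamma)>2\delta,\qquad z_u=z_c\quad\text{otherwise}.
\end{equation}
The two expressions meet on the tricritical line $e^{\beta J}=4-p+\sqrt{9-4p(1-p)}$ of Ref.~\cite{SDBO}. Above this line $z_u$ is the activity at which the PBS first exists. It should be distinguished from the coexistence point obtained by equating free energies.

\subsection{The re-entrant disordered phase}

Suppose that both intervals in \eqref{region} are non-empty. A disordered window above the PAO I requires $\omega_+\leq\omega_c$. Note that $\omega_+\omega_-=1/\gamma$.

For $q=3$, equation \eqref{quad} gives $\omega_->1$. Since $\delta\leq\gamma$, we get $\omega_+<1/\gamma\leq\omega_c$. The window is always present, in agreement with Ref.~\cite{SDBO}.

For $q\geq4$ take $b=0$, that is, $p=1$ or $J=-\infty$. Then $\omega_c=1/((d-1)\gamma)$. The point $\omega=(d+1)/(d-1)$ solves \eqref{quad} at $\gamma=(1-2/q)^2$, and it lies strictly between the roots for all smaller $\gamma$. Therefore
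\begin{equation}
\omega_-<\frac{d+1}{d-1}\leq d-1,\qquad\text{and so}\qquad \omega_c<\omega_+ .
\end{equation}
Once uniqueness is lost, it is never restored by raising the activity. By continuity the same holds for sufficiently small $b>0$. The phase diagram for every $q\geq4$ thus differs qualitatively from that for $q=3$.

\section{The Husimi lattice}\label{husimi}

Let $t\geq2$ triangles meet at each site, and let each triangle contain one site from each of three sub-lattices. Denote by $M_{ij}$ the original bond weights, with $i,j\in\{0,A,B\}$, and set $z_0=1$, $z_A=z_B=z$. A three-sublattice solution consists of positive vectors $f^{(n)}=(1,X_n,Y_n)$, $n=1,2,3$, which obey
\begin{equation}\label{hus}
f^{(1)}_i\propto z_i\Bigl(\sum_{j,k}M_{ij}M_{ik}M_{jk}\,f^{(2)}_jf^{(3)}_k\Bigr)^{t-1}
\end{equation}
and its cyclic permutations.

(i) \emph{For $t=2$ the three vectors are equal, for all $J$, $p$ and $z$.} Put $N_{ij}=z_i\sum_kM_{ij}M_{ik}M_{jk}f^{(3)}_k$. Two of the equations read $f^{(1)}\propto Nf^{(2)}$ and $f^{(2)}\propto Nf^{(1)}$, so $f^{(1)}$ and $f^{(2)}$ are positive eigenvectors of $N^2$. All entries of $N^2$ are positive, since $N_{i0}N_{0j}>0$. The Perron--Frobenius theorem gives $f^{(1)}=f^{(2)}$, and in the same way $f^{(2)}=f^{(3)}$. This proves the numerical observation of Ref.~\cite{SDBO}.

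(ii) \emph{For every $t\geq3$ there is an open set of parameters with solutions whose vectors are not all equal.} We look for solutions with $X_n=Y_n=S_n/2$. At $J=-\infty$ and $p=1$, equation \eqref{hus} becomes $S_1=2z(1+S_2+S_3)^{1-t}$. Consider the box $z\leq S_1\leq2z$, $0\leq S_2,S_3\leq2z^{2-t}$. For large $z$, the images $S_n'$ of its points satisfy
\[
S_1'\geq2z(1+4z^{2-t})^{1-t}>z,\qquad S_2',S_3'\leq2z(1+z)^{1-t}<2z^{2-t}<z .
\]
These strict inequalities persist for small $e^{\beta J}$ and $1-p$, and $0<S_n'\leq2z$ whenever $J\leq0$. The box is thus mapped into itself, and Brouwer's theorem gives the solution. This is the type of order familiar from the Ising antiferromagnet in a field \cite{monroe}, to which the model reduces when $e^{\beta J}=1-p$.

\section{Conclusions}\label{conc}

We have found the exact region of Gibbs uniqueness of the binary gas with soft exclusion on every Bethe lattice. For $J\leq0$ it is given by two linear stability conditions, and for $J\geq0$ by the range of one explicit function. In this region local averages converge uniformly over boundary conditions. The disordered solution therefore also gives the limiting local averages on any sequence of $q$-regular graphs whose girth tends to infinity.

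Two questions remain open. We have not classified the Gibbs measures inside the non-uniqueness region. On the Husimi lattice our statements concern three-sublattice solutions only, and not arbitrary boundary conditions.

\appendix
\numberwithin{equation}{section}

\section{The Bethe lattice}\label{appA}

\subsection{Gibbs measures and the limit set}\label{limit}

We first recall the standard link between recursions and Gibbs measures \cite{zachary,georgii}. Put $z_{\max}=z\max(1,a)^d$ and $z_{\min}=z(1+2z_{\max})^{-d}$. We have $x,y\leq\max(1,a)$, also for a child whose state is fixed, and $x,y\geq1/(1+X+Y)$. Hence, for any boundary condition, $(X,Y)$ lies in $\cK_0=[z_{\min},z_{\max}]^2$ at distance two or more from the boundary.

Let $\cK_{n+1}$ be the image under \eqref{rec} of all $d$-tuples from $\cK_n$. These compact sets decrease to a set $\cK$, which is symmetric under $X\leftrightarrow Y$ and contains all fixed points. By compactness, \emph{every point of $\cK$ is the image of $d$ points of $\cK$}, which we call its children.

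If $\cK$ is a single point, the diameter of $\cK_n$ tends to zero. The distribution in a fixed ball is a continuous function of the pairs $(X,Y)$ at its outermost sites. It therefore converges uniformly over boundary conditions, and the Gibbs measure is unique.

Conversely, let $(X_n,Y_n)$ be an orbit of period one or two of the homogeneous recursion. In the ball of radius $n$, give the outermost sites the weights $(1,X_n,Y_n)$. By \eqref{rec} the resulting measures are consistent, so they define a Gibbs measure. Given that its parent is vacant, a site of generation $n$ has the odds $1:X_n:Y_n$. Different orbits thus give different Gibbs measures.

\subsection{Fixed points with a broken symmetry}\label{fixed}

A fixed point with $X>Y$ requires $a>b$. Write $x/y=e^{2s}$ with $s>0$, so that $X=Ge^{ds}$ and $Y=Ge^{-ds}$ with $G>0$. The relation $e^{-s}x=e^{s}y$ is equivalent to
\begin{equation}
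\frac{\sinh s}{G}=a\sinh(d-1)s-b\sinh(d+1)s ,
\end{equation}
so $s\in I$. Next, $2\sqrt{xy}\sinh s=x-y=(a-b)(X-Y)/(1+X+Y)$ gives
\begin{equation}
\sqrt{xy}=\frac{(a-b)\sinh ds}{P(s)},\qquad P(s)=(a-1)\sinh(d-1)s+(1-b)\sinh(d+1)s .
\end{equation}
Here $P(s)\geq(a-b)\sinh(d-1)s>0$. The remaining equation, $G=z(xy)^{d/2}$, is $z=Z(s)$. The steps are reversible, so fixed points with $X>Y$ correspond one-to-one to solutions of $Z(s)=z$ in $I$.

For fixed $s>0$ the function $\varphi(n)=n\coth ns$ is strictly increasing and strictly convex in $n>0$. It is the logarithmic derivative of $\sinh ns$ with respect to $s$. Hence $\sinh(d+1)s/\sinh(d-1)s$ increases from $(d+1)/(d-1)$ to $\infty$, which gives the stated form of $I$.

One has $Z(0+)=z_c$. Also $Z\to\infty$ at the upper end of $I$: for $b>0$ the first denominator in \eqref{Z} vanishes there, and for $b=0$ the function grows like $e^{2s}$. Thus \emph{there are several Gibbs measures whenever $z>z_c$}.

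\subsection{Proof of Theorem \ref{T2}}

(i) We use the usual monotonicity argument (see, e.g., Ref.~\cite{KKR}). For $b\leq1\leq a$ one has $b\leq x\leq a$. Therefore $\partial_Xx=(a-x)/(1+X+Y)\geq0$ and $\partial_Yx=(b-x)/(1+X+Y)\leq0$, while $y(X,Y)=x(Y,X)$. Let $X^+$ and $X^-$ be the largest and smallest values of $X$, and hence of $Y$, on $\cK$. Then
\[
X^+\leq z\,x(X^+,X^-)^d,\qquad X^-\geq z\,y(X^+,X^-)^d .
\]
Along the homogeneous orbit starting at $(X^+,X^-)$, the first coordinate is therefore non-decreasing and the second is non-increasing. The orbit converges in $\cK_0$ to a fixed point. If $\cK$ is not a single point, this fixed point has $X>Y$. Sections \ref{limit} and \ref{fixed} now give (i).

(ii) We may assume that $I$ is not empty. Let $\vartheta=(1-b)\sinh(d+1)s/P(s)$. If $a\leq1$, then $\vartheta\geq1$. If $a>1$, the hypothesis reads $(a-1)(d-1)^2\leq(1-b)(d+1)$, and so
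\[
\frac1\vartheta\leq1+\frac{(a-1)(d-1)}{(1-b)(d+1)}\leq\frac{d}{d-1}.
\]
In both cases $d\vartheta\geq d-1$. The logarithmic derivative of $a\sinh(d-1)s-b\sinh(d+1)s$ is at most $\varphi(d-1)$. Consequently
\begin{equation}
(\ln Z)'\geq d\vartheta\,[\varphi(d+1)-\varphi(d-1)]-d\,[\varphi(d)-\varphi(d-1)]-[\varphi(d-1)-\varphi(1)] .
\end{equation}
Let $E=\varphi(d)-\varphi(d-1)>0$. By convexity the first bracket exceeds $2E$ and the last is at most $(d-2)E$. Hence $(\ln Z)'>2(d\vartheta-d+1)E\geq0$, which proves (ii).

\subsection{Proof of Theorem \ref{T1}}\label{proof1}

Write $S=X+Y$ and $F(S)=2z[(1+\gamma S)/(1+S)]^d$. On the line $X=Y$ the homogeneous recursion is $S\mapsto F(S)$, with $F(\omega)=\omega$ and $F'(\omega)=-d\lambda_e$.

\emph{Necessity.} If $d\lambda_o>1$, then $z>z_c$ and section \ref{fixed} applies. If $d\lambda_e>1$, then $F(F(S))-S$ is positive just above $\omega$ and negative for $S>2z$. There is then an orbit of period two besides the fixed point.

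\emph{Sufficiency: removing the imbalance.} Assume \eqref{stab}. We first show that $X=Y$ on $\cK$. This is clear if $a=b$, so let $a>b$, which implies $0<\gamma<1$. Introduce the constants
\begin{equation}
\lambda=\lambda_o,\qquad c=\gamma\omega,\qquad \kappa=\frac{(1-\gamma)\omega}{1+\omega}\in(0,1),\qquad \ell=1+c+d\kappa .
\end{equation}
Then $1-\kappa=(1+\gamma\omega)/(1+\omega)$ and $\lambda_e=\kappa/(1+c)$. We have
\begin{equation}\label{hyp}
d\lambda\leq1,\qquad d\kappa\leq1+c,\qquad \lambda(1-\kappa)\leq\kappa .
\end{equation}
The first two inequalities are \eqref{stab}. The third is $\delta\leq1-\gamma$, that is, $a\leq1$.

To a point $(X,Y)$ we attach, besides the coordinates \eqref{coord}, the quantities
\begin{equation}
s=\frac12\ln\frac xy,\qquad g=\ln\frac{\sqrt{xy}}{1-\kappa},\qquad
r=\frac{(1+c)S}{\omega(1+\gamma S)}\in\Bigl(0,1+\frac1c\Bigr).
\end{equation}
By \eqref{omega}, the recursion \eqref{rec} takes the additive form
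\begin{equation}\label{add}
\sigma=\sum_{j=1}^ds_j,\qquad w=\sum_{j=1}^dg_j .
\end{equation}
The following two lemmas hold under the present assumptions. They are proved in Appendices \ref{appB} and \ref{appC}.

\begin{lemma}\label{L1}
If $\kappa(1-r)\leq3/5$, then $\ell-dg>0$. If in addition $\sigma\neq0$, then
\begin{equation}\label{wedge}
d|s|\,(\ell-w)<|\sigma|\,(\ell-dg).
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
Every point of $\cK$ satisfies $\kappa(1-r)\leq3/5$.
\end{lemma}

By these lemmas and \eqref{add}, $\ell-w=d^{-1}\sum_j(\ell-dg_j)>0$ on $\cK$. Let $\varepsilon$ be the maximum of $|\sigma|/(\ell-w)$ on $\cK$, and suppose that $\varepsilon>0$. Every point of $\cK$ then satisfies $d|s|<\varepsilon(\ell-dg)$. For $\sigma\neq0$ this follows from \eqref{wedge}, and for $\sigma=0$ from $s=0$. Applying it to the children of a maximising point gives
\[
|\sigma|\leq\sum_j|s_j|<\frac\varepsilon d\sum_j(\ell-dg_j)=\varepsilon(\ell-w),
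\]
a contradiction. Hence $X=Y$ on $\cK$.

\emph{Sufficiency: the total density.} What remains is the classical two-state problem, which we treat with the Schwarzian derivative \cite{singer}. If $\gamma=1$, then $F$ is constant and there is nothing to prove. Otherwise $F$ is decreasing, and the extreme values $S^-\leq\omega\leq S^+$ of $S$ on $\cK$ obey $S^+\leq F(S^-)$ and $S^-\geq F(S^+)$. If one of them equals $\omega$, so does the other.

Suppose that $S^-<\omega<S^+$, and put $F_2=F\circ F$. Then $F_2(S^+)\geq S^+$ and $F_2(S^-)\leq S^-$, so $F_2'\geq1$ at some point on each side of $\omega$. Now $F$ is the $d$-th power of a M\"obius map. Its Schwarzian derivative is therefore negative, and so is that of $F_2$. Equivalently, $(F_2')^{-1/2}$ is strictly convex. It follows that $(d\lambda_e)^2=F_2'(\omega)>1$, contrary to \eqref{stab}. Thus $\cK$ is a single point, and the theorem is proved.

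\section{The wedge inequality}\label{appB}

Here we prove Lemma~\ref{L1}. By symmetry we take $\sigma\geq0$. Put $L(u)=\ln\cosh u$, $T=\tanh\sigma$ and
\begin{equation}
k=\lambda r,\qquad R=\ell-\ln\frac{r}{1+c-cr},\qquad Q=\ell+d\ln(1-\kappa+\kappa r).
\end{equation}
Direct substitution gives
\[
\frac{x+y}{2}=\frac{1+\gamma S}{1+S}=\frac{1-\kappa}{1-\kappa+\kappa r},\qquad
\frac{x-y}{x+y}=kT,\qquad e^w\cosh\sigma=\frac S\omega=\frac{r}{1+c-cr}.
\]
Therefore
\begin{equation}\label{ident}
\tanh s=kT,\qquad \ell-w=R+L(\sigma),\qquad \ell-dg=Q+dL(s).
\end{equation}
Since $\delta\leq\gamma$, we also have $0<k\leq cr/(1+c)<1$. Inequality \eqref{wedge} states that, for $\sigma>0$,
\begin{equation}
H:=\sigma\,[Q+dL(s)]-ds\,[R+L(\sigma)]>0 .
\end{equation}

\subsection{The inequality to first order in $\sigma$}

We claim that
\begin{equation}\label{lin}
rR\leq Q\qquad\text{whenever }\kappa(1-r)\leq3/5 .
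\end{equation}
Let $\Phi(r)=Q-rR$. Then $\Phi(1)=0$, and the choice of $\ell$ gives $\Phi'(1)=0$. Moreover,
\begin{equation}
\Phi''(r)=\frac{(1+c)^2}{r(1+c-cr)^2}-\frac{d\kappa^2}{(1-\kappa+\kappa r)^2}.
\end{equation}
For $r\geq1$ we have $0<1+c-cr\leq1$ and, by \eqref{hyp},
\[
\frac{(1+c)(1-\kappa+\kappa r)}{\kappa}\geq d+r-1\geq\sqrt{dr}.
\]
So $\Phi''\geq0$, and hence $\Phi\geq0$, for $r\geq1$.

For $r<1$ put $v=\kappa(1-r)\in(0,3/5]$ and $\xi=(1+c)(1-r)/r$. Then
\[
\Phi=(1+c)(1-r)\left[1-\frac{\ln(1+\xi)}{\xi}\right]+d\,[v+\ln(1-v)] .
\]
The first bracket is positive and increasing in $\xi$. Also $(1+c)(1-r)\geq dv$ and $r\leq1-v$, so that $\xi\geq2v/(1-v)$. Hence $\Phi\geq d\chi(v)/2$, where
\[
\chi(v)=4v-(1-v)\ln\frac{1+v}{1-v}+2\ln(1-v),\qquad
\chi''(v)=\frac{2(1-4v-v^2)}{(1-v^2)^2}.
\]
The function $\chi$ is first convex and then concave, and $\chi(0)=\chi'(0)=0$. Since $\ln4<1.39$ and $\ln(5/2)<0.92$,
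\[
\chi(3/5)=\tfrac{12}{5}-\tfrac25\ln4-2\ln\tfrac52>0 .
\]
Thus $\chi\geq0$ on $[0,3/5]$, which proves \eqref{lin}.

In particular, $Q\geq rR\geq r\ell>0$ for $r<1$, while $Q\geq\ell$ for $r\geq1$. By \eqref{ident}, this proves $\ell-dg>0$.

\subsection{The range $R\geq3/2$}\label{largeR}

Let $\sigma>0$, so that $0<s<\sigma$. The functions $\alpha(u)=1-(\tanh u)/u$ and $h(u)=L(u)/u$ vanish at $u=0+$. Their derivatives satisfy
\[
(u^2\alpha')'=2u\tanh u\,\sech^2u,\qquad (u^2h')'=u\sech^2u ,
\]
and $u^2\alpha'$ and $u^2h'$ vanish at $0$. Both functions are therefore strictly increasing. The ratio of the two displayed expressions is $2\tanh u$, which increases, so $\alpha'/h'$ increases too. Thus $\alpha$ is a convex function of $h$, and
\begin{equation}
\frac{\alpha(\sigma)-\alpha(s)}{h(\sigma)-h(s)}\geq\frac{\alpha(\sigma)}{h(\sigma)}=\frac{\sigma-T}{L(\sigma)}>\frac23\,T .
\end{equation}
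The last step holds because $3(\sigma-T)-2TL(\sigma)$ vanishes at $0$ and has the positive derivative $[\sinh^2\sigma-\ln(1+\sinh^2\sigma)]\sech^2\sigma$. Using $\tanh s=kT$, we obtain
\[
k\sigma-s=\frac{s\sigma}{T}\,[\alpha(\sigma)-\alpha(s)]>\frac23\,[sL(\sigma)-\sigma L(s)]>0 .
\]
For $R\geq3/2$ this gives $s[R+L(\sigma)]-\sigma L(s)<k\sigma R$. Since $dk\leq r$, we conclude from \eqref{lin} that $H>\sigma(Q-rR)\geq0$.

\subsection{The range $R<3/2$}

Keep $\sigma>0$ fixed and regard $H$ as a function of $r$. The function $R$ decreases from $+\infty$ to $-\infty$, so there is one $r_0$ with $R(r_0)=3/2$. If $r_0<1$, then $\ell=R(1)<3/2$ and so $\kappa<1/4$. In all cases, therefore, $\kappa(1-r_0)\leq3/5$, and $H(r_0)>0$ by section \ref{largeR}.

It suffices to show that $H$ increases for $r\geq r_0$. We have $\partial_rs=\lambda T/(1-k^2T^2)>0$, and
\begin{equation}\label{dH}
\frac{\partial_rH}{d\,\partial_rs}=
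\frac{\sigma\kappa(1-k^2T^2)}{\lambda T(1-\kappa+\kappa r)}+\sigma kT-L(\sigma)
+\frac{s(1-k^2T^2)}{kT}\,\frac{1+c}{1+c-cr}-R .
\end{equation}
The third inequality in \eqref{hyp} gives $\kappa/(1-\kappa+\kappa r)\geq\lambda/(1+k)$. The first three terms of \eqref{dH} therefore add up to at least
\[
\frac{[\sigma/T-L(\sigma)]+k\,[\sigma T-L(\sigma)]}{1+k}\geq\frac{\ln2}{1+k}.
\]
Here we used $\sigma T\geq L(\sigma)$, and the fact that $\sigma/T-L(\sigma)$ has the derivative $(T-\sigma)/\sinh^2\sigma<0$ and the limit $\ln2$ at infinity.

The fourth term is at least $(1-k^2)/(1-k)=1+k$, because $s\geq kT$ and $k\leq cr/(1+c)$. The right-hand side of \eqref{dH} is thus at least
\[
\frac{\ln2}{1+k}+1+k-R\geq1+\ln2-\frac32>0 .
\]
This completes the proof of Lemma~\ref{L1}.

\section{A lower bound on the occupation odds}\label{appC}

Here we prove Lemma~\ref{L2}. We may assume that $\kappa>3/5$. With $W=S/\omega$ one has $1-r=(1-W)/(1+cW)$, so the claim is
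\begin{equation}\label{W0}
W\geq W_0:=\frac{5\kappa-3}{3c+5\kappa}\qquad\text{on }\cK .
\end{equation}
We use the variables
\begin{equation}
m=\frac{x+y}{2\gamma}=\frac{1/\gamma+S}{1+S}>1,\qquad
D=\frac{x-y}{2\gamma}=\frac\delta\gamma\,\frac{X-Y}{1+S},\qquad |D|<\frac\delta\gamma\leq1 .
\end{equation}
At the symmetric fixed point, $m$ equals $m_*=(1-\kappa)/\gamma=1+\kappa/c$. From $S\geq2\sqrt{XY}$, \eqref{rec} and \eqref{omega} we get
\begin{equation}\label{prod}
W\geq\prod_{j=1}^d\frac{\sqrt{m_j^2-D_j^2}}{m_*}.
\end{equation}

\subsection{Coordination numbers $q\geq4$}

By \eqref{hyp}, $\delta/\gamma=\lambda(1+c)/c\leq(1+c)/(dc)$ and $c\geq d\kappa-1>4/5$. Hence \eqref{prod} gives
\[
W\geq\left[\frac{1-(1+c)^2/(dc)^2}{(1+\kappa/c)^2}\right]^{d/2}.
\]
The bracket is positive and increases with $c$, whereas $W_0$ decreases. It suffices to compare the two expressions at $c=d\kappa-1$. With $n=d-1/\kappa>4/3$, the required inequality is
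\begin{equation}
\left(\frac{n-1}{n+1}\right)^{d/2}\geq\frac{5-3/\kappa}{3n+5}.
\end{equation}
At fixed $\kappa$ the right-hand side decreases with $d$. The left-hand side equals $\exp[-(d/n)\,n\artanh(1/n)]$, and it increases with $d$ because $d/n$ and $n\artanh(1/n)$ both decrease.

It remains to treat $d=3$. Then $\zeta=(n-1)/(n+1)\leq1/3$, and the inequality reads $1+(8-2\zeta)\zeta^{3/2}\geq7\zeta$. This follows from the inequality of arithmetic and geometric means:
\[
1+(8-2\zeta)\zeta^{3/2}\geq1+\tfrac{11}{3}\zeta^{3/2}+\tfrac{11}{3}\zeta^{3/2}\geq363^{1/3}\zeta>7\zeta .
\]

\subsection{Coordination number $q=3$}

For a point of $\cK$ with children $1$ and $2$, put
\[
\Sigma=m_1m_2+D_1D_2>0,\qquad \Delta=m_1D_2+m_2D_1,\qquad K=m_*^2/c .
\]
By \eqref{rec} and \eqref{omega}, $X+Y=\Sigma/(\gamma K)$ and $X-Y=\Delta/(\gamma K)$. Thus
\begin{equation}\label{two}
W=\frac{\Sigma}{m_*^2},\qquad m=\frac{K+\Sigma}{\gamma K+\Sigma},\qquad |D|\leq\frac{|\Delta|}{\gamma K+\Sigma}.
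\end{equation}

\emph{A first bound.} Let $\theta<1$ be the maximum of $|D|/m$ on $\cK$. We claim that $(1+K)\theta^2<1$. Suppose otherwise. Take a maximising point and put $\tau_j=|D_j|/m_j\leq\theta$ for its children. By \eqref{two}, $\theta\leq|\Delta|/(K+\Sigma)$. If $D_1D_2\leq0$, this gives
\[
\theta<\frac{|\Delta|}{\Sigma}=\frac{|\tau_1-\tau_2|}{1-\tau_1\tau_2}\leq\theta .
\]
If $D_1D_2>0$, we use $1/(m_1m_2)>\tau_1\tau_2$ and obtain
\[
\theta<\frac{\tau_1+\tau_2}{1+(1+K)\tau_1\tau_2}\leq\theta .
\]
The last step holds because $\theta[1+(1+K)\tau_1\tau_2]-\tau_1-\tau_2$ is affine in each $\tau_j$ and non-negative at the corners of $[0,\theta]^2$. Both cases are contradictory, which proves the claim. It follows that, on $\cK$,
\begin{equation}\label{first}
\Sigma\geq m_1m_2(1-\theta^2)>\frac{K}{1+K},\qquad W>\frac{1}{c+m_*^2}.
\end{equation}

\emph{The case $m_*\leq7/4$.} Here $c\geq4\kappa/3$. Since $5\kappa-3\leq2\kappa\leq2$,
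\[
(5\kappa-3)(c+m_*^2)\leq2c+\tfrac{49}{8}\kappa\leq2c+\tfrac{19}{3}\kappa\leq3c+5\kappa .
\]
So \eqref{first} implies \eqref{W0}.

\emph{The case $m_*>7/4$.} Put $K'=(1-\gamma)K$, so that $m-1=K'/(\gamma K+\Sigma)$. At the fixed point $\Sigma=m_*^2$, which gives $K'\geq m_*^2(m_*-1)>9/4$. By \eqref{first}, every point of $\cK$ has $m-1\leq K'(1+K)/K\leq K'+1$. From \eqref{two},
\begin{equation}\label{corner}
(\gamma K+\Sigma)^2(m^2-D^2-1)\geq K'^2+2K'\Sigma-\Delta^2 .
\end{equation}
The right-hand side is concave in each of the variables $m_1,m_2\in[1,K'+2]$ and $D_1,D_2\in[-1,1]$ separately. Its minimum is therefore attained at a corner of this box.

At a corner with $m_1=m_2$ one has $\Delta^2\leq4\Sigma\leq2K'\Sigma$. At a corner with $m_1\neq m_2$ one has $|\Delta|=\Sigma\in\{K'+1,K'+3\}$, and the right-hand side of \eqref{corner} equals $2K'^2-(\Sigma-K')^2\geq2K'^2-9>0$. Hence $m^2-D^2\geq1$ on $\cK$, and \eqref{prod} gives $W\geq(1+\kappa/c)^{-2}$.

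This bound increases with $c$ and $W_0$ decreases, so it suffices to compare them at $c=2\kappa-1$. There
\[
\frac{(2\kappa-1)^2}{(3\kappa-1)^2}-\frac{5\kappa-3}{11\kappa-3}
=\frac{\kappa^2(1-\kappa)}{(3\kappa-1)^2(11\kappa-3)}>0 .
\]
This proves \eqref{W0}, and with it Lemma~\ref{L2}.

\end{document}
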